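\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bo}{\bar\omega}

\begin{document}

\title{The contact process on dynamical percolation: non-monotonicity and re-entrant phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the contact process on dynamical percolation on $\Z^d$, where every edge is resampled at rate $\vv$ and is open with probability $p$. We prove that, as $dp\to\infty$, the critical infection rate satisfies
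\[
\frac1{\lambda_c}=(2d-1)p-(1-p)\frac{\vv}{(1+\vv)(2+\vv)}+o(1).
\]
Hence, for every $p<1$ and all large $d$, the critical rate is not monotone in $\vv$. At a fixed infection rate, the process survives when the environment is slow, dies out at intermediate speeds, and survives again when the environment is fast. The same happens on regular trees and on spread-out lattices of every dimension. On the dynamic Erd\H{o}s--R\'enyi graph of large constant mean degree, the extinction time goes from exponential to logarithmic and back as $\vv$ increases. This contrasts with the monotonicity theorem of Schapira and Valesin for dynamic regular graphs.
\end{abstract}

\section{Introduction}

Does an infection survive more easily when the network that carries it changes faster? Schapira and Valesin~\cite{SV} proved that it does for random regular graphs with switching edges. For the standard model in which edges open and close independently, the question has, to our knowledge, been open since the model was introduced in~\cite{LR}. We answer it in the negative. We do so by computing the critical rate, for large mean degree, up to the first order at which the speed of the environment appears.

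\subsection{Contact process on a dynamic regular graph}

In the \textbf{contact process}, infected vertices recover at rate $1$ and infect each healthy neighbor at rate $\lambda$. On a finite graph, the \textbf{extinction time} $\tau$ is the time at which the infection disappears, when all vertices are initially infected.

Da Silva, Oliveira and Valesin~\cite{dSOV} ran this process on a random regular graph with $n$ vertices and fixed degree at least $3$, in which pairs of edges exchange endpoints. Each edge takes part in an exchange at a rate close to $\vv$. Their work and~\cite{SV} give the following picture.

\begin{theorem}[\cite{dSOV,SV}]\label{t:old}
There is a threshold $\bar\lambda(\vv)$ such that, with high probability, $\tau=O(\log n)$ if $\lambda<\bar\lambda(\vv)$, and $\tau$ is exponentially large in $n$ if $\lambda>\bar\lambda(\vv)$. This threshold is strictly decreasing in $\vv$, and is smaller than the threshold of the static graph.
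\end{theorem}

\subsection{Contact process on dynamical percolation}

Let $G=(V,E)$ be a graph, $p\in(0,1]$ and $\vv>0$. In \textbf{dynamical percolation}, each edge is updated at rate $\vv$, independently of the others. An update leaves the edge open with probability $p$ and closed otherwise. Unless stated otherwise, the environment is stationary. The contact process transmits only across edges that are currently open. It \textbf{survives} if, from some finite initial set, it has a positive probability of never disappearing; this probability includes the randomness of the environment. We write $\lambda_c(\vv)$ for the infimum of the rates $\lambda$ at which it survives.

Linker and Remenik~\cite{LR} showed that $\lambda_c(\vv)/\vv$ is non-increasing, and that $p\lambda_c(\vv)$ converges to the critical rate of the ordinary contact process as $\vv\to\infty$. On $\Z^d$ with $p$ below the percolation threshold, $\lambda_c(\vv)\to\infty$ as $\vv\to0$~\cite{LR,HUVV}. Like Theorem~\ref{t:old}, these results suggest that $\lambda_c(\vv)$ might be non-increasing.

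When $G$ is regular, we write $D$ for its degree and
\[
\mu:=Dp
\]
for the mean number of open edges at a vertex. Besides $\Z^d$, we consider the $D$-regular tree $\T_D$ and the \textbf{spread-out lattice} $\Z^d_L$, in which $x\sim y$ when $0<\|x-y\|_\infty\le L$. Dynamical percolation on the complete graph $\mathbb K_n$, with $p=\mu/(n-1)$, is the \textbf{dynamic Erd\H{o}s--R\'enyi graph} of mean degree $\mu$.

\subsection{Main results}

\begin{theorem}\label{t:nonmono}
Let $p\in(0,1)$. For all large enough $d$, there is $\lambda>0$ such that the contact process on dynamical percolation on $\Z^d$
\begin{itemize}
\item[(i)] survives when $\vv=1/10$;
\item[(ii)] dies out when $1\le\vv\le2$;
\item[(iii)] survives when $\vv\ge20$.
\end{itemize}
The same holds on $\T_D$ for all large $D$. It also holds on $\Z^d_L$ for every $d\ge1$ and all large $L$, for a suitable $p$ depending on $d$ and $L$.
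\end{theorem}

This is a consequence of an asymptotic formula for the critical rate. Define
\begin{equation}\label{e:mustar}
\psi(\vv):=\frac{\vv}{(1+\vv)(2+\vv)},\qquad \mu_*:=(D-1)p-(1-p)\psi(\vv).
\end{equation}
The function $\psi$ increases on $(0,\sqrt2]$, decreases on $[\sqrt2,\infty)$, and tends to zero at both ends.

\begin{theorem}\label{t:main}
For all $\varepsilon,\vv_0>0$ there is $\mu_0$ with the following property. Let $G$ be $\Z^d$ or $\T_D$, and let $p\in(0,1]$ be such that $\mu\ge\mu_0$. Then
\[
\left|\frac1{\lambda_c(\vv)}-\mu_*\right|\le\varepsilon\qquad\text{for all }\vv\ge\vv_0.
\]
The same holds on $\Z^d_L$, for every $d\ge1$, if in addition $D\ge\mu^{14}$.
\end{theorem}

For $p=1$, this says that the ordinary contact process on $\Z^d$ has $1/\lambda_c=2d-1+o(1)$. The classical bounds of Harris~\cite{H74} and Griffeath~\cite{G83} place this quantity between $2d-2-o(1)$ and $2d-1$. That gap is wider than the effect we need to detect, since $\max\psi=3-2\sqrt2$.

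Our next result shows that the monotonicity in Theorem~\ref{t:old} fails for Erd\H{o}s--R\'enyi graphs.

\begin{theorem}\label{t:ER}
For all $\varepsilon,\vv_0>0$ there is $\mu_0$ such that the following holds on the dynamic Erd\H{o}s--R\'enyi graph, for all fixed $\mu\ge\mu_0$ and $\vv\ge\vv_0$.
\begin{itemize}
\item[(i)] If $1/\lambda\le\mu-\psi(\vv)-\varepsilon$, there is $c>0$ such that $\P(\tau>e^{cn})\to1$ as $n\to\infty$.
\item[(ii)] If $1/\lambda\ge\mu-\psi(\vv)+\varepsilon$, there is $C>0$ such that $\P(\tau>C\log n)\to0$ as $n\to\infty$.
\end{itemize}
\end{theorem}

For example, let $\mu$ be large and $1/\lambda=\mu-1/10$. Then $\tau$ is exponentially large at $\vv=1/10$, logarithmic at $\vv=1$, and exponentially large again at $\vv=20$.

We do not decide whether $\lambda_c(\vv)$ is monotone on nearest-neighbor lattices of low dimension. However, if closed edges are allowed to transmit at a small rate, an elementary argument shows that monotonicity fails on every infinite graph of bounded degree, including $\Z$.

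\begin{theorem}\label{t:two}
Let $G$ be an infinite connected graph of bounded degree. There are $p\in(0,1)$, positive infection rates for closed and for open edges, and speeds $\vv_1<\vv_2<\vv_3$ such that the process survives at $\vv_1$ and $\vv_3$, and dies out at $\vv_2$.
\end{theorem}

We also show that on trees the frozen environment can have a strictly smaller critical rate than the dynamic one (Proposition~\ref{p:frozen}). This reverses the other inequality in Theorem~\ref{t:old}.

\subsection{Methods of proof and organization of the paper}

The shape of $\psi$ is explained by the decomposition
\[
\psi(\vv)=\frac2{2+\vv}-\frac1{1+\vv}.
\]
An edge that has just transmitted the infection is open, and stays so until its next update. This has two effects. First, the edge joins two infected vertices, so each of them wastes some of its attempts. That lasts for a mean time $1/(2+\vv)$. Second, the newly infected vertex has about one more open edge than a typical vertex. That advantage lasts for a mean time $1/(1+\vv)$. Increasing $\vv$ reduces both the waste and the advantage, and for small $\vv$ the advantage goes faster. When the dynamics keeps the graph regular, only the first effect is present.

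In Section~\ref{s:prelim} we turn this into an exact differential identity, whose remainder consists of three-vertex correlations. In Section~\ref{s:ext} we bound the remainder from above, on any Cayley graph. The key is an $L^2$ estimate for the probability of being infected given the current environment.

In Section~\ref{s:growth} we bound the remainder from below, by conditioning on the history of the infection while keeping the environment hidden. This shows that a single infection has many descendants on average, after a time of order $\mu$. Section~\ref{s:surv} converts this growth into survival and proves Theorems~\ref{t:nonmono}--\ref{t:ER}. Section~\ref{s:compl} contains the two complementary results.

\subsection{Related works}

Further results on contact processes with dynamic edges can be found in~\cite{DM,HUVV,SS}. It is known that dynamics can harm the infection on scale-free networks, where it prevents vertices of very high degree from retaining the infection~\cite{JM}. Erd\H{o}s--R\'enyi graphs with vertex updates are studied in~\cite{FMO}, where the threshold is located for fast updates and simulated for other speeds. For static random graphs, the first-order asymptotics of the threshold at large mean degree are due to Nam, Nguyen and Sly~\cite{NNS}.

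Two ingredients of our proof have precedents. The identity of Section~\ref{s:prelim} is an exact form of the moment closures that are used, without error bounds, to predict thresholds on dynamic networks~\cite{KBTS,StO}. Survival proofs that combine an expansion around a branching random walk with a block construction go back to work on the long-range contact process~\cite{BDS,DP}.

\section{Preliminaries}\label{s:prelim}

Until Section~\ref{s:compl}, $G$ is a finite or infinite Cayley graph of degree $D$, with identity $o$. We assume without loss of generality that $\varepsilon,\vv_0\le1$, and we take $\vv\ge\vv_0$.

\subsection{Construction and basic properties}

We use independent Poisson processes: recovery marks of rate $1$ on vertices, arrows of rate $\lambda$ on oriented edges, and updates of rate $\vv$ on edges. Each update has an independent Bernoulli$(p)$ outcome. Let $\omega_t\in\{0,1\}^E$ be the environment. An \textbf{infection path} moves forward in time, avoids recovery marks, and may follow an arrow if its edge is open. The infected set $\xi_t$, which we identify with its indicator function, consists of the vertices reached at time $t$ by infection paths from $\xi_0$. We write $\xi_t^A$ when $\xi_0=A$.

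We will use four standard facts.
\begin{itemize}
\item \emph{Monotonicity.} We have $\xi^A_t=\bigcup_{x\in A}\xi^{\{x\}}_t$. This set can only shrink if we decrease $\lambda$, delete vertices, or close edges.
\item \emph{Duality.} The stationary environment is reversible, so reversing infection paths gives $\P(\xi^{\{o\}}_t\ne\varnothing)=\P(o\in\xi^V_t)$.
\item \emph{Positive correlations.} The pair $(\omega_t,\xi_t)$ is an attractive spin system. If it starts from a product measure, then bounded increasing functions of $(\omega_t,\xi_t)$ have non-negative covariance, by Harris' theorem~\cite[Theorem II.2.14]{L85}.
\item \emph{Domination by product measures}~\cite{LSS}. Fix $\rho<1$, a graph of bounded degree and a range of dependence. Any $\{0,1\}$-valued field with that range, whose marginals are close enough to $1$, dominates independent Bernoulli$(\rho)$ variables.
\end{itemize}

\subsection{An exact identity}

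We work with two initial conditions:
\begin{itemize}
\item the \textbf{full start}: $\xi_0=V$ and $\omega_0$ is stationary;
\item the \textbf{single start}: $\xi_0=\{o\}$ and all edges are closed.
\end{itemize}
Drop the time index, and write $\xi_x$ for the state of $x$, $\omega_{xy}$ for the state of the edge $xy$, and $\bo_{xy}:=\omega_{xy}-p$. For a translation-covariant family $(F_x)$ of local functions, let
\[
[F_x]:=\E F_o\ \text{ for the full start},\qquad [F_x]:=\sum_{x\in V}\E F_x\ \text{ for the single start}.
\]
Inside brackets, $\sum_y$ runs over the neighbors of $x$, and $\sum_{y\ne z}$ over ordered pairs of distinct neighbors of $x$. For both starts we can move the base point:
\begin{equation}\label{e:mtp}
\Big[\sum_yF_{xy}\Big]=\Big[\sum_yF_{yx}\Big].
\end{equation}
For the full start this follows from $\E F_{o,y}=\E F_{y^{-1},o}$. For the single start, all the sums below converge and can be differentiated term by term, because the number of infections is dominated by a pure-birth process.

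\begin{definition}
We define the following functions of time:
\begin{align*}
I&=[\xi_x],& S&=\Big[\xi_x\sum_y\bo_{xy}\Big],\\
B&=\Big[\xi_x\sum_y\xi_y\omega_{xy}\Big],& N&=p\Big[\xi_x\sum_y\xi_y\Big],\\
W_1&=\Big[\sum_{y\ne z}\xi_z\omega_{xz}\bo_{xy}\Big],& W_2&=\Big[\xi_x\sum_{y\ne z}\xi_z\omega_{xz}\bo_{xy}\Big],\\
W_3&=\Big[(1-\xi_x)\sum_{y\ne z}\xi_z\omega_{xz}\xi_y\omega_{xy}\Big],& W_4&=p\Big[(1-\xi_x)\sum_{y\ne z}\xi_z\omega_{xz}\xi_y\Big].
\end{align*}
With $\alpha:=\mu-\mu_*=p+(1-p)\psi(\vv)\in[0,1]$, set
\[
\Gamma:=\frac S{1+\vv}-\frac B{2+\vv}-\frac{\vv N}{2(2+\vv)},\qquad \Psi:=(1+\lambda\alpha)I+\lambda\Gamma .
\]
\end{definition}

\begin{proposition}\label{p:id}
For both starts,
\begin{equation}\label{e:id}
\Psi'=(\lambda\mu_*-1)I+\lambda^2\left(\frac{W_1-W_2}{1+\vv}-\frac{2W_3+\vv W_4}{2+\vv}\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $J:=\lambda[(1-\xi_x)\sum_y\xi_y\omega_{xy}]$ be the rate of new infections. By~\eqref{e:mtp}, $J=\lambda(\mu I+S-B)$. A vertex $x$ becomes infected at rate $\lambda(1-\xi_x)\sum_z\xi_z\omega_{xz}$, and $\omega_{xy}$ has drift $-\vv\bo_{xy}$. We apply the generator, and in each double sum we separate the terms with $z=y$. Using $\omega\bo=(1-p)\omega$ and~\eqref{e:mtp}, we get
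\begin{align*}
I'&=-I+J,\\
S'&=-(1+\vv)S+(1-p)J+\lambda(W_1-W_2),\\
B'&=-(2+\vv)B+\vv N+2J+2\lambda W_3,\\
N'&=-2N+2pJ+2\lambda W_4.
\end{align*}
Let $\mathcal R$ be the expression in the large parentheses in~\eqref{e:id}. Since $\frac{2+\vv p}{2+\vv}-\frac{1-p}{1+\vv}=\alpha$, the last three equations give $\Gamma'=B-S-\alpha J+\lambda\mathcal R$. Therefore
\[
\Psi'=J-\lambda(S-B)-(1+\lambda\alpha)I+\lambda^2\mathcal R=(\lambda\mu-\lambda\alpha-1)I+\lambda^2\mathcal R.\qedhere
\]
\end{proof}

\section{The subcritical phase}\label{s:ext}

In this section we use the full start, so that $I(t)=\P(o\in\xi^V_t)$. Our goal is the following bound, which holds on every Cayley graph.

\begin{proposition}\label{p:ext}
There is $C_0=C_0(\vv_0)$ such that, if $\mu\ge C_0$ and $1/\lambda\ge\mu_*+C_0\mu^{-1/2}$, then
\[
I(t)\le12\exp\{-t/(3\mu^{3/2})\}\qquad\text{for all }t\ge0.
\]
\end{proposition}

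We need to measure how much the infection depends on the current environment. Define
\[
f_x:=\P(x\in\xi_t\mid\omega_t),\qquad h:=(\E f_o^2)^{1/2},\qquad \sigma:=\mathrm{Var}(f_o)^{1/2}.
\]
Then $h^2=I^2+\sigma^2>0$.

\begin{lemma}\label{l:norm}
If $\mu$ is large enough in terms of $\vv_0$, and $\lambda\mu\le1+2/\mu$, then $h$ is locally absolutely continuous, and for almost every $t$,
\[
h'\le\frac{12}{\vv_0\mu}\,I-\frac{\vv_0}{2\sqrt\mu}\,\sigma .
\]
\end{lemma}

We first deduce the proposition from this lemma.

\begin{proof}[Proof of Proposition~\ref{p:ext}]
For large $C_0$, the assumptions give $\lambda\mu\le1+2/\mu\le3/2$ and $1-\lambda\mu_*\ge\frac12C_0\mu^{-3/2}$.

Positive correlations give $S,W_2\ge0$, and clearly $W_3,W_4\ge0$. Thus $W_1$ is the only term of the remainder in~\eqref{e:id} that we need to control. By~\eqref{e:mtp}, $W_1=\E[f_oY]$, where
\[
Y:=\sum_{x\sim o}\omega_{ox}\sum_{y\sim x,\,y\ne o}\bo_{xy}.
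\]
Given the states of the edges at $o$, we have $Y=\sum_{e\not\ni o}k_e\bo_e$, with $k_e\in\{0,1,2\}$ and $\sum_ek_e\le D\sum_{x\sim o}\omega_{ox}$. Hence $\E Y=0$ and $\E Y^2\le2\mu^2$. By Cauchy--Schwarz, $W_1\le\sqrt2\mu\sigma$, and so
\begin{equation}\label{e:psiup}
\Psi'\le-\tfrac12C_0\mu^{-3/2}I+4\sigma/\mu .
\end{equation}

Set $\Lambda:=\Psi+\frac{10}{\vv_0\sqrt\mu}h$. By~\eqref{e:psiup} and Lemma~\ref{l:norm}, if $C_0$ is large then
\[
\Lambda'\le-\big(\tfrac12C_0-120\vv_0^{-2}\big)\mu^{-3/2}I-\sigma/\mu\le-\mu^{-3/2}(I+\sigma).
\]
It remains to compare $\Lambda$ with $I$ and $\sigma$. From $S\ge0$, $B\le\mu I+S$ and $N\le\mu I$ we get $\Gamma\ge-\mu I/2$. On the other hand, $\Gamma\le S\le\sqrt\mu\,\sigma$ by Cauchy--Schwarz. Thus
\[
I/4\le\Lambda\le3(I+\sigma).
\]
It follows that $\Lambda'\le-\Lambda/(3\mu^{3/2})$ and $\Lambda(0)\le3$, which gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:norm}]
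For finite $F\subset E$, let $\chi_F:=\prod_{e\in F}\big(\bo_e/\sqrt{p(1-p)}\big)$; when $p=1$, only $F=\varnothing$ is used. These functions form an orthonormal basis for the law of $\omega_t$, and the generator of the environment multiplies $\chi_F$ by $-\vv|F|$. We denote coefficients in this basis by a hat. Let
\[
u:=\lambda\,\E\Big[(1-\xi_o)\sum_{z\sim o}\xi_z\omega_{oz}\,\Big|\,\omega_t\Big],\qquad \mathcal E:=\sum_F|F|\,\hat f_o(F)^2\ \ge\sigma^2 .
\]
Since $\hat f_o(F)=\E[\xi_o\chi_F]$, we have $\hat f_o(F)'=-(1+\vv|F|)\hat f_o(F)+\hat u(F)$. Multiply by $\hat f_o(F)$, integrate in time and sum over $F$. This is legitimate because $f_o$ and $u$ are bounded. We find that $h^2$ is locally absolutely continuous, and that almost everywhere $\mathcal E<\infty$ and
\begin{equation}\label{e:energy}
hh'=-h^2-\vv\mathcal E+\E[f_ou].
\end{equation}

Now $u\le\lambda\sum_z\omega_{oz}f_z$ and $2f_of_z\le f_o^2+f_z^2$. Together with~\eqref{e:mtp}, this gives
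\[
\E[f_ou]\le\lambda\sum_{e\ni o}\E[\omega_ef_o^2].
\]
For each edge $e$, write $f_o=g_e+g_e^*\chi_{\{e\}}$, where $g_e$ and $g^*_e$ do not depend on $\omega_e$ (and $g^*_e=0$ if $p=1$). Then $\|g_e\|_2\le h$ and $\sum_e\|g_e^*\|_2^2=\mathcal E$. Moreover,
\[
\E[\omega_ef_o^2]=\E\big[(\sqrt p\,g_e+\sqrt{1-p}\,g_e^*)^2\big]\le(\sqrt p\,h+\|g^*_e\|_2)^2 .
\]
Summing over the $D$ edges at $o$, we get $\E[f_ou]\le\lambda(\sqrt\mu\,h+\sqrt{\mathcal E})^2$.

For large $\mu$ we have $\lambda\le\vv_0/4$ and $\lambda\mu\le3/2$, so~\eqref{e:energy} yields
\[
hh'\le\frac2\mu h^2+\frac3{\sqrt\mu}h\sqrt{\mathcal E}-\frac{3\vv_0}4\mathcal E\le\frac{11}{\vv_0\mu}h^2-\frac{\vv_0}2\sigma^2 .
\]
Since $\sigma^2\ge2\sigma h/\sqrt\mu-h^2/\mu$, we obtain $h'\le\frac{12}{\vv_0\mu}h-\frac{\vv_0}{\sqrt\mu}\sigma$. The lemma now follows from $h\le I+\sigma$.
\end{proof}

\section{Growth from a single infection}\label{s:growth}

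In this section we use the single start, so that $I(t)=\E|\xi_t|$. We take
\begin{equation}\label{e:lambda}
1/\lambda=\mu_*-\varepsilon .
\end{equation}
For large $\mu$, the number $\beta:=\lambda\mu$ then lies in $[1,1+3/\mu]$. We assume that we are in one of two cases, and define $r$ accordingly:
\begin{itemize}
\item[(a)] $G$ is $\Z^d$ or $\T_D$, and $r:=14$;
\item[(b)] $G$ is any Cayley graph with $D\ge\mu^{14}$, and $r:=1$.
\end{itemize}
Two vertices are \textbf{close} if their distance is less than $r$. In particular, each vertex is close to itself. We write $P$ for the transition matrix of simple random walk on $G$, and $I^*(t):=\max_{s\le t}I(s)$.

Constants denoted by $C$ depend only on $\vv_0$. Those denoted by $C_K$ may also depend on a parameter $K\ge1$. The phrase ``for large $\mu$'' allows dependence on $\vv_0$, $\varepsilon$ and $K$, but not on $G$, $p$ or $\vv$.

\subsection{The expected number of infected vertices}

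\begin{proposition}\label{p:growth}
For every large enough $M$ there is $K=K(M,\varepsilon,\vv_0)$ such that, for large $\mu$, there is $T\in[\mu/C,K\mu]$ with $I(T)=I^*(T)=M$.
\end{proposition}

The proof uses the following upper bounds, which are established in Section~\ref{ss:apriori}.

\begin{lemma}\label{l:apriori}
Fix $K$. For large $\mu$, the following hold.
\begin{itemize}
\item[(i)] There are $a_j(t)\ge0$ such that, for all $t\ge0$ and $x\in V$, we have $\P(x\in\xi_t)\le\sum_{j\ge0}a_j(t)P^j(o,x)$ and
\begin{equation}\label{e:aj}
\sum_ja_j(t)(1+1/\mu)^j\le Ce^{Ct/\mu},\qquad\sum_ja_j(t)2^{-j}\le Ce^{-t/C}.
\end{equation}
\item[(ii)] For $t\le K\mu$, we have $\E|\xi_t|^2\le C_K\mu$.
\item[(iii)] For $t\le K\mu$, each of $S,B,N,W_2,W_3,W_4$ is at most $CI^*(t)$. So is the expected number of ordered pairs of close vertices of $\xi_t$.
\end{itemize}
\end{lemma}

It will matter later that the constant in (iii) does not depend on $K$.

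\begin{proof}[Proof of Proposition~\ref{p:growth}]
Let $t\le K\mu$. By Lemma~\ref{l:apriori}(i), $I^*(t)\le C_K$, so all the quantities in (iii) are at most $C_K$. For the single start, $\E\bo_{xy}=-pe^{-\vv t}$. Positive correlations therefore give
\[
S\ge-\mu e^{-\vv_0t}I,\qquad W_1\ge-\mu e^{-\vv_0t}(\mu I+S).
\]
Put $\delta:=\vv_0/(2+2\vv_0)$, so that $1-\beta/(1+\vv)\ge\delta$ for large $\mu$. Then $\Psi(0)\ge\delta$, and
\begin{equation}\label{e:compare}
\delta I-C_K/\mu\le\Psi\le2I+C_K/\mu .
\end{equation}
Since $\lambda\mu_*-1=\lambda\varepsilon\ge\varepsilon/\mu$, Proposition~\ref{p:id} and then~\eqref{e:compare} give
\begin{align*}
\Psi'&\ge\frac\varepsilon\mu I-3e^{-\vv_0t}I-C_K\big(\mu^{-2}+\mu^{-1}e^{-\vv_0t}\big)\\
&\ge\Big(\frac\varepsilon{2\mu}-\frac3\delta e^{-\vv_0t}\Big)\Psi-C_K\big(\mu^{-2}+\mu^{-1}e^{-\vv_0t}\big).
\end{align*}
Integrating this inequality, we obtain
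\[
\Psi(K\mu)\ge\delta\exp\Big\{\frac{\varepsilon K}2-\frac3{\delta\vv_0}\Big\}-\frac{C_K}\mu .
\]
By~\eqref{e:compare}, we can choose $K$ so that $I(K\mu)>M$ for large $\mu$. Let $T$ be the first time at which $I$ equals $M$. Since $I(t)\le Ce^{Ct/\mu}$, we have $T\ge\mu/C$ as soon as $M\ge3C$.
\end{proof}

We record a consequence for the \textbf{range} $R:=\bigcup_{t\le T}\xi_t$. An infected vertex stays infected for one unit of time with probability $e^{-1}$. So, with $b_j:=e\int_0^{T+1}a_j(t)\,dt$, we have
\begin{equation}\label{e:range}
\P(x\in R)\le\sum_jb_jP^j(o,x),\qquad\sum_jb_j(1+1/\mu)^j\le C_K\mu .
\end{equation}

\subsection{Bounds on pairs: proof of Lemma~\ref{l:apriori}}\label{ss:apriori}

We begin with the properties of $G$ that we need. Let
\[
w(x,y):=\one\{x\text{ and }y\text{ are close}\}+\mu^{-2}.
\]

\begin{lemma}\label{l:geom}
In both cases (a) and (b), the following hold for all $x,y\in V$.
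\begin{itemize}
\item[(i)] If $x$ and $y$ are not close, then $P^j(x,y)\le C\mu^{-14}$ for all $j\ge0$.
\item[(ii)] If $j\ge56$, then $\sum_{z\text{ close to }y}P^j(x,z)\le C\mu^{-14}$.
\item[(iii)] If $x\ne y$, then $p\one\{x\sim y\}+p^2|\{z:x\sim z\sim y\}|\le2w(x,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (b), use $P^j\le1/D$ for $j\ge1$, and $p+p^2D\le2\mu^2/D$.

In case (a), there are at most $C(j)D^{(j-k)/2}$ walks of length $j$ between two given vertices at distance $k$, where $C(j)$ depends only on $j$. On $\Z^d$, this is because $k$ of the steps are prescribed up to order, and the others form opposite pairs. On $\T_D$, it is because $(j+k)/2$ of the steps must point towards the endpoint. Hence $P^j(x,y)\le C(j)D^{-(j+k)/2}$, and $P^j(x,y)=0$ for $j<k$. The largest entry of $P^j$ is non-increasing in $j$, so it is at most $CD^{-28}$ for $j\ge56$. Since $D\ge\mu$ and at most $D^{14}$ vertices are close to $y$, (i) and (ii) follow. For (iii), adjacent vertices have no common neighbor, and other distinct vertices have at most two.
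\end{proof}

Next, we describe what the infection reveals about the environment. Let $\mathcal F_t$ be generated by the following information up to time $t$: the recovery marks, the times of the updates (but not their outcomes), and the time and edge of every infection. Say that an edge is \textbf{tagged} if an infection has crossed it since its last update. Let $m_e$ be the indicator of this event.

\begin{lemma}\label{l:filter}
Given $\mathcal F_t$, the variables $\omega_t(e)$ are independent. Their conditional means $q_e$ satisfy $q_e\le p$ whenever $e$ is not tagged.
\end{lemma}

\begin{proof}
Call an edge discordant if exactly one of its endpoints is infected. Given the recovery marks and the whole environment, the likelihood of a history of infections is
\[
\prod_e\Bigg(\exp\Big\{-\lambda\int_0^t\omega_s(e)\one\{e\text{ is discordant at time }s\}\,ds\Big\}\prod_{s}\lambda\omega_s(e)\Bigg),
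\]
where the inner product is over the times of the infections across $e$. For a fixed history, this is a product of factors that each involve the outcome of a single update. By Bayes' formula, the outcomes are conditionally independent.

An edge that has never been updated is closed. For any other untagged edge, the factor of its last update is at most $1$ if the outcome is ``open'', and equals $1$ if it is ``closed''. Hence $q_e\le p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:apriori}]
Let $s_x:=\sum_{y\sim x}m_{xy}$. We regard $Z:=(\xi,s)$ as a non-negative vector indexed by two copies of $V$.

\smallskip
\emph{First moments.} By Lemma~\ref{l:filter}, the $(\mathcal F_t)$-intensity of infections from $y$ to $x$ is at most $\lambda p\xi_y$ if the edge $xy$ is untagged, and at most $\lambda$ if it is tagged. Tags disappear at rate $\vv\ge\vv_0$. Hence the drift of $Z$ is bounded, coordinate by coordinate, by $\mathbf A(P)Z$, where
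\[
\mathbf A(z):=\begin{pmatrix}\beta z-1&\lambda\\ \beta(1+z)&-\vv_0\end{pmatrix}.
\]
The entries of $\mathbf A(z)+\mathrm{Id}$ are polynomials with non-negative coefficients. So $e^{t\mathbf A(z)}$ is a power series in $z$ with non-negative coefficients, and $\E Z_t\le e^{t\mathbf A(P)}Z_0$. Let $a_j(t)$ be the sum of the four entries of the coefficient of $z^j$.

Take $\mathbf u:=(1,10/\vv_0)^{\mathsf T}$. For $z\in[0,2]$ and large $\mu$,
\[
\mathbf A(z)\mathbf u\le\gamma(z)\mathbf u,\qquad\text{where }\gamma(z):=\max\{\beta z-1+10\lambda/\vv_0,\ -\vv_0/2\}.
\]
Thus $\sum_ja_j(t)z^j\le Ce^{\gamma(z)t}$. The choices $z=1+1/\mu$ and $z=1/2$ give~\eqref{e:aj}, which proves (i).

\smallskip
\emph{Second moments.} Tags are created at expected rate at most $\beta I$, so their expected number at time $t$ is at most $\beta I^*(t)/\vv$. It follows that the expected rate of all jumps of $Z$ (recoveries, infections and losses of tags) is at most $CI^*(t)$. Each jump changes at most three coordinates, all by $+1$ or all by $-1$. Let $\Sigma_t$ be the expected rate at which $\Delta Z\otimes\Delta Z$ accumulates, where $\Delta Z$ denotes the jump. Then $\Sigma_t$ is non-negative, and its entries sum to at most $CI^*(t)$.

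Since $Z\ge0$, the product rule gives
\[
\frac d{dt}\E[Z\otimes Z]\le\big(\mathbf A(P)\otimes\mathrm{Id}+\mathrm{Id}\otimes\mathbf A(P)\big)\E[Z\otimes Z]+\Sigma_t .
\]
The operator on the right is bounded on $\ell^1$ and generates a positive semigroup. Therefore
\begin{equation}\label{e:duhamel}
\E[Z_t\otimes Z_t]\le\big(e^{t\mathbf A(P)}Z_0\big)^{\otimes2}+\int_0^t\big(e^{(t-t')\mathbf A(P)}\big)^{\otimes2}\Sigma_{t'}\,dt'.
\end{equation}
Summing all the entries and using~\eqref{e:aj} proves (ii).

Now let $Q:=\E\sum_{x,y}w(x,y)(\xi_x+s_x)(\xi_y+s_y)$. By~\eqref{e:duhamel}, $Q(t)\le\phi(t)+CI^*(t)\int_0^t\phi$, where
\[
\phi(t):=\sup_{x,y}\sum_{j,k}a_j(t)a_k(t)\sum_{x',y'}P^j(x,x')P^k(y,y')w(x',y').
\]
We bound the terms with $j<56$ by the second estimate in~\eqref{e:aj}, and the others by Lemma~\ref{l:geom}(ii). This gives $\phi(t)\le Ce^{Ct/\mu}(e^{-t/C}+\mu^{-2})$. Hence both the maximum and the integral of $\phi$ over $[0,K\mu]$ are at most $C+C_K/\mu$. As $I^*\ge1$, we conclude that, for large $\mu$,
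\begin{equation}\label{e:Q}
Q(t)\le CI^*(t),\qquad t\le K\mu .
\end{equation}

\smallskip
\emph{The terms in (iii).} The expected number of close pairs is at most $Q$. For the other terms, we condition on $\mathcal F_t$ and use Lemma~\ref{l:filter}, in the form $q_{xy}-p\le m_{xy}$ and $\xi_yq_{xy}\le p\xi_y+m_{xy}$. With $n_x:=\sum_{y\sim x}\xi_y$, we obtain
\begin{gather*}
S,\,B,\,N\le\E\sum_x\xi_x(pn_x+s_x),\qquad W_2\le\E\sum_xs_x(pn_x+s_x),\\
W_3,\,W_4\le\E\sum_x\big(p^2n_x(n_x-1)+2pn_xs_x+s_x^2\big).
\end{gather*}
By Lemma~\ref{l:geom}(iii), each right-hand side is at most $CQ$. Now (iii) follows from~\eqref{e:Q}.
\end{proof}

\section{The supercritical phase}\label{s:surv}

\subsection{Infinite graphs: proof of Theorems~\ref{t:nonmono} and~\ref{t:main}}

Let $G$ be as in Theorem~\ref{t:main}, and let $\lambda$ be given by~\eqref{e:lambda}. We will steer the infection with a \textbf{height function} $H:V\to\mathbb R$.
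\begin{itemize}
\item On $\Z^d$, let $H$ be the sum of the coordinates.
\item On $\Z^d_L$, let $H(x)=x_1/L$.
\item View $\T_D$ as the Cayley graph of the free product of $\lfloor D/2\rfloor$ copies of $\Z$, with an extra factor $\Z/2\Z$ if $D$ is odd. Let $H$ be the sum of the exponents in the infinite factors.
\end{itemize}
In each case $H$ is a group homomorphism. On the generators, it is bounded by $1$ and has mean square at least $1/3$. Moreover, some automorphism of $G$ fixes $o$ and turns $H$ into $-H$.

\begin{definition}
A set of vertices is \textbf{separated} if no two distinct elements of it are close. A \textbf{team} is a separated set of size $n_0:=\lceil\mu^4\rceil$.
\end{definition}

\begin{lemma}\label{l:round}
There is $K=K(\varepsilon,\vv_0)$ such that, for large $\mu$, the following holds for some $T>0$. Let $A$ be a team, choose signs $\theta_x\in\{-1,1\}$ for $x\in A$, and start with all edges closed. With probability at least $1-C_K\mu^{-3}$, there is a team $A'$ with the following property. Every $y\in A'$ is reached at time $T$ from some $x\in A$ by an infection path that stays within distance $\mu^2$ of $x$, and $\theta_x(H(y)-H(x))\ge1$.
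\end{lemma}

\begin{proof}
Let $M$ be large, and take $K$ and $T$ from Proposition~\ref{p:growth}.

\smallskip
\emph{One initial infection.} Consider the single start. By the Berry--Esseen theorem, simple random walk satisfies $|H|<1$ after $j$ steps with probability at most $C/\sqrt j$. Splitting the sum in Lemma~\ref{l:apriori}(i) at $j=\sqrt\mu$, we get
\[
\E|\{y\in\xi_T:|H(y)|<1\}|\le C2^{\sqrt\mu}e^{-T/C}+C_K\mu^{-1/4}.
\]
This tends to zero because $T\ge\mu/C$. By symmetry, for each sign $\theta$, the set $\{y\in\xi_T:\theta H(y)\ge1\}$ has expected size at least $M/3$ for large $\mu$.

Let $X$ be the size of this set, $X_2$ its number of ordered close pairs, and $U$ the size of its largest separated subset. Tur\'an's theorem gives $UX_2\ge X^2$. By Cauchy--Schwarz and Lemma~\ref{l:apriori}(iii),
\[
\E U\ge\frac{(\E X)^2}{\E X_2}\ge\frac{(M/3)^2}{CM}.
\]
Here $C$ does not depend on $K$, so we can fix $M$ such that $\E U\ge2$. Also, $\E U^2\le C_K\mu$ by Lemma~\ref{l:apriori}(ii).

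\smallskip
\emph{A team of initial infections.} Write $A=\{x_1,\dots,x_{n_0}\}$. Define $\zeta^i$ recursively as the process started from $x_i$ in the graph obtained by deleting the ranges of $\zeta^1,\dots,\zeta^{i-1}$. If $x_i$ has been deleted, $\zeta^i$ is empty.

Determining $\zeta^1,\dots,\zeta^{i-1}$ reveals the graphical construction only at the deleted vertices and on the edges that touch them. We can therefore couple the $\zeta^i$ with independent processes $\tilde\zeta^i$ on the whole of $G$, started from the $x_i$, so that $\zeta^i=\tilde\zeta^i$ for all $i$ whenever the ranges of the $\tilde\zeta^i$ are disjoint. It suffices to exclude four events concerning the independent processes.
\begin{itemize}
\item \emph{Two ranges meet.} By~\eqref{e:range} and Lemma~\ref{l:geom}(i), for a given pair $i\ne i'$ this has probability at most $\sum_{j,k}b_jb_kP^{j+k}(x_i,x_{i'})\le C_K\mu^{-12}$.
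\item \emph{A vertex of $\tilde\zeta^i_T$ is close to a vertex of $\tilde\zeta^{i'}_T$.} By Lemmas~\ref{l:apriori}(i) and~\ref{l:geom}(ii), for a given pair $i\ne i'$ this has probability at most $M(Ce^{-T/C}+C_K\mu^{-14})$.
\item \emph{The range of $\tilde\zeta^i$ leaves the ball of radius $\mu^2$ around $x_i$.} By~\eqref{e:range}, for a given $i$ this has probability at most $\sum_{j>\mu^2}b_j\le C_K\mu e^{-\mu/2}$.
\item \emph{The $n_0$ variables $U$, taken with the signs $\theta_{x_i}$, add up to less than $n_0$.} By Chebyshev's inequality, this has probability at most $C_K\mu/n_0$.
\end{itemize}
Summing over $i$ and $i'$, the total probability is at most $C_K\mu^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:ext} and duality give $1/\lambda_c\le\mu_*+C_0\mu^{-1/2}$. It remains to prove survival under~\eqref{e:lambda}, for large $\mu$.

Let $\ell:=\mu^2$ and $k_0:=\lceil3\ell\rceil$. For $i\in\Z$, define the slabs
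\[
V_i:=\{x:|H(x)-3\ell i|\le\ell\},\qquad V_i^+:=\{x:|H(x)-3\ell i|\le8\ell\}.
\]
Take a team in $V_i$, and a target height $a=3\ell(i\pm1)$. Apply Lemma~\ref{l:round} $k_0$ times in succession. In each round, close all edges at the start, and choose $\theta_x=1$ if $H(x)\le a$ and $\theta_x=-1$ otherwise. If $y$ is obtained from $x$ in one round, then
\[
|H(y)-a|\le\max\{|H(x)-a|-1,\ \ell\}.
\]
Initially $|H-a|\le4\ell$ on the team. So if all rounds succeed, the last team lies in $V_{i\pm1}$, and all the paths used stay in $V_i^+$.

Now consider the process restricted to $V_i^+$, started from a team in $V_i$ with all edges closed. We have shown that, with probability at least $1-2k_0C_K\mu^{-3}$, it contains teams in both $V_{i-1}$ and $V_{i+1}$ at time $k_0T$. This probability tends to $1$ as $\mu\to\infty$.

Start the unrestricted process from a team in $V_0$. If $V_i$ contains an infected team at time $kk_0T$, choose one. Call $(i,k)$ good if the event just described occurs for that team during $[kk_0T,(k+1)k_0T]$. If $V_i$ contains no infected team, call $(i,k)$ good as well. Given the past up to time $kk_0T$, these events have finite range of dependence in $i$, because $V_i^+\cap V_{i'}^+=\varnothing$ for $|i-i'|\ge6$.

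Applying~\cite{LSS} to one level after another, we see that for large $\mu$ the good sites dominate supercritical oriented site percolation. An infinite oriented path of good sites from $(0,0)$ carries an infected team at every level. Hence the process survives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonmono}]
We have $\psi\ge1/6$ on $[1,2]$, while $\psi<1/20$ at $1/10$ and on $[20,\infty)$. Apply Theorem~\ref{t:main} with $\vv_0=1/10$ and $\varepsilon=(1-p)/20$, and take
\[
1/\lambda=(D-1)p-(1-p)/10.
\]
Then $\lambda>\lambda_c(\vv)$ in cases (i) and (iii), and $\lambda<\lambda_c(\vv)$ in case (ii). On $\Z^d_L$, use $\varepsilon=1/40$ and $p=\mu_0/D$, with $L$ so large that $p\le1/2$ and $D\ge\mu_0^{14}$.
\end{proof}

\subsection{Extinction time on the Erd\H{o}s--R\'enyi graph}

\begin{proof}[Proof of Theorem~\ref{t:ER}]
On $\mathbb K_n$, we have $\mu_*\to\mu-\psi(\vv)$ as $n\to\infty$. Part (ii) follows from Proposition~\ref{p:ext} and the union bound $\P(\tau>t)\le nI(t)$.

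For (i), let $\delta:=\varepsilon/(4\mu)$ and $n':=\lceil(1-\delta)n\rceil$. With the same $p$, the mean open degree in $\mathbb K_{n'}$ tends to $\mu-\varepsilon/4$. So for large $n$, after decreasing $\lambda$ if necessary, case (b) of Section~\ref{s:growth} applies to $\mathbb K_{n'}$ with $\varepsilon/2$ in place of $\varepsilon$. For the single start on this graph, Proposition~\ref{p:growth}, Lemma~\ref{l:apriori}(ii) and~\eqref{e:range} provide $T\ge1$ such that
\[
\E|\xi_T|\ge3,\qquad\E|\xi_T|^2\le C_K\mu,\qquad\E|R|\le C_K\mu .
\]
By the Cauchy--Schwarz and Markov inequalities, there is an integer $r_0$, independent of $n$, such that $X:=|\xi_T|\one\{|R|\le r_0\}$ has mean at least $2$.

Let $k:=\lfloor\delta n/(2r_0+4)\rfloor$. Suppose that $x_1,\dots,x_k$ are infected, and close all edges. We treat these vertices one at a time. For $x_i$, choose $n'$ vertices that include $x_i$, but no other $x_j$ and no vertex infected at an earlier step. Run the process from $x_i$ on these vertices for time $T$, and abandon it as soon as its range exceeds $r_0$ vertices. Each step infects at most $r_0+1$ vertices, so the choice is always possible.

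Each step uses a part of the graphical construction that earlier steps have not revealed. Therefore the number of infected vertices at time $T$ dominates a sum of $k$ independent copies of $X\in[0,r_0]$. By Hoeffding's inequality, this sum is at least $k$ with probability at least $1-\exp\{-2k/r_0^2\}$. Repeating the argument $\lceil e^{cn}\rceil$ times, with $c>0$ small, proves (i).
\end{proof}

\section{Two complements}\label{s:compl}

\subsection{Two infection rates: proof of Theorem~\ref{t:two}}

We use weak arrows of rate $\lambda_0$, which can always be followed, and strong arrows of rate $\lambda_1$, which can be followed only on open edges. The updates are extended to negative times. In each of the three steps below, we cut time into intervals $J_k=[k\ell,(k+1)\ell)$, with a new value of $\ell$. We then apply~\cite{LSS} to a family of events with finite range of dependence.

\smallskip
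\emph{Extinction at $\vv_2=1$.} Call $(x,k)$ quiet if $x$ has a recovery mark in $J_k$, and every edge at $x$ satisfies three conditions: it is updated in $J_{k-1}$, all its updates in $J_{k-1}\cup J_k$ close it, and it carries no weak arrow in $J_k$. If the degrees are at most $\Delta$, this fails with probability at most
\[
e^{-\ell}+\Delta(e^{-\ell}+2\ell p+2\ell\lambda_0).
\]
An infinite infection path cannot visit $x$ during $J_k$ if $(x,k)$ is quiet. Survival therefore requires an infinite connected set of non-quiet sites in $G\times\mathbb N$. Taking $\ell$ large, and then $p$ and $\lambda_0$ small, rules this out for every $\lambda_1$. We fix these values of $p$ and $\lambda_0$.

\smallskip
\emph{Survival at a small speed.} Restrict the process to an infinite self-avoiding path, and cut this path into segments of $L$ edges. Let $\vv_1=1/\ell$. Call an edge a $k$-reservoir if it is updated in $J_{k-1}$, the last of these updates opens it, and it has no update in $J_k\cup J_{k+1}$. This has probability $p(1-e^{-1})e^{-2}$. Call $(i,k)$ good if the following hold in the union of segments $i$ and $i+1$:
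\begin{itemize}
\item each of the two segments contains a $k$-reservoir;
\item across some subinterval of $J_k$, infection paths made of weak arrows join every vertex to every vertex;
\item on every edge, strong arrows in both directions occur in $J_k$ before the first recovery mark at its endpoints, and between any two consecutive such marks.
\end{itemize}
Choosing $L$, then $\ell>1$, and then $\lambda_1$ large makes this as likely as we wish.

Suppose that $(i,k)$ is good, and that a $(k-1)$-reservoir in segment $i$ has an infected endpoint at time $k\ell$. By the third condition, it keeps one throughout $J_k$. By the second, both segments become fully infected at some time in $J_k$. By the third again, all their $k$-reservoirs have an infected endpoint at time $(k+1)\ell$. Comparison with oriented percolation gives survival.

\smallskip
\emph{Survival at a large speed.} Number the vertices of the path, and let $\vv_3=\lambda_1$ and $\ell=\lambda_1^{-1/2}$. Call $(i,k)$ good if two things happen during $J_k$. First, there is no recovery mark at $i$ or $i+1$. Second, the edge between them is opened by an update, and then carries a strong arrow from $i$ to $i+1$ before its next update. The probability of this event tends to $1$ as $\lambda_1\to\infty$. A second comparison with oriented percolation completes the proof. \qed

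\subsection{The frozen environment on a tree}

Let $\lambda_c(0)$ be the critical rate when the initial percolation configuration is never updated.

\begin{proposition}\label{p:frozen}
Let $p\in(0,1)$ and $\vv>0$. On $\T_D$ with $D$ large enough, $\lambda_c(0)<\lambda_c(\vv)$.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and let $1/\lambda=(D-1)p-\varepsilon$. By Theorem~\ref{t:main}, it suffices to show that the process survives in the frozen environment for large $D$. We work in a rooted subtree where every vertex has $D-1$ children.

Condition a descending path $x_0,\dots,x_k$ to be open. Suppose that $x_{i-1}$ has just infected $x_i$, and discard all infections other than these two. With probability $\lambda/(1+\lambda)$, the vertex $x_i$ infects $x_{i+1}$ before recovering. Otherwise, it recovers after an exponential time $t$ of rate $1+\lambda$.

At that moment, let $X$ count $x_{i-1}$, if it has not recovered, together with the children of $x_i$ off the path that are currently infected through arrows from $x_i$. Given $t$, as $D\to\infty$, $X$ converges in law to the sum of a Bernoulli$(e^{-t})$ and a Poisson$(1-e^{-t})$ variable. This sum has mean $1$. By Fatou's lemma, these vertices reinfect $x_i$ with probability at least $\E[1-(1+\lambda)^{-X}]\ge(1-o(1))\lambda$.The infection therefore advances to $x_{i+1}$ with probability at least
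\[
u=\frac\lambda{1+\lambda}\big(1+(1-o(1))\lambda\big).
\]
Thus $1/u=1/\lambda+o(1)$, which is less than $(D-1)p$ for large $D$. Different values of $i$ use different edges off the path, so these bounds can be multiplied, by the strong Markov property.

Forbid the vertices of depth $k$ to transmit, and use only a direct infection in the first and last steps. The expected number of vertices of depth $k$ that are ever infected is then at least
\[
\big((D-1)p\big)^k\Big(\frac{\lambda}{1+\lambda}\Big)^2u^{k-2},
\]
which exceeds $1$ for large $k$. Each of these vertices starts an independent copy of the construction in its own subtree. This gives a supercritical branching process, so the infection survives.
\end{proof}

\small
\begin{thebibliography}{KBTS12}

\bibitem[BDS89]{BDS} M. Bramson, R. Durrett and G. Swindle. Statistical mechanics of crabgrass. \emph{Ann. Probab.} 17 (1989), 444--481.

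\bibitem[DM26]{DM} A. Deshayes and R. Marchand. The contact process can survive on a slightly subcritical dynamical percolation cluster. arXiv:2602.19794.

\bibitem[DP99]{DP} R. Durrett and E. Perkins. Rescaled contact processes converge to super-Brownian motion in two or more dimensions. \emph{Probab. Theory Related Fields} 114 (1999), 309--399.

\bibitem[dSOV21]{dSOV} G. L. B. da Silva, R. I. Oliveira and D. Valesin. The contact process over a dynamical $d$-regular graph. arXiv:2111.11757.

\bibitem[FMO23]{FMO} J. Fernley, P. M\"orters and M. Ortgiese. The contact process on a graph adapting to the infection. arXiv:2312.06251.

\bibitem[Gri83]{G83} D. Griffeath. The binary contact path process. \emph{Ann. Probab.} 11 (1983), 692--705.

\bibitem[Har74]{H74} T. E. Harris. Contact interactions on a lattice. \emph{Ann. Probab.} 2 (1974), 969--988.

\bibitem[HUVV22]{HUVV} M. Hil\'ario, D. Ungaretti, D. Valesin and M. E. Vares. Results on the contact process with dynamic edges or under renewals. \emph{Electron. J. Probab.} 27 (2022).

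\bibitem[JM15]{JM} E. Jacob and P. M\"orters. The spread of infections on evolving scale-free networks. arXiv:1512.00832.

\bibitem[KBTS12]{KBTS} I. Z. Kiss, L. Berthouze, T. J. Taylor and P. L. Simon. Modelling approaches for simple dynamic networks and applications to disease transmission models. \emph{Proc. R. Soc. A} 468 (2012), 1332--1355.

\bibitem[Lig85]{L85} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem[LR20]{LR} A. Linker and D. Remenik. The contact process with dynamic edges on $\Z$. \emph{Electron. J. Probab.} 25 (2020). arXiv:1905.02641.

\bibitem[LSS97]{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.

\bibitem[NNS19]{NNS} D. Nam, O. Nguyen and A. Sly. Critical value asymptotics for the contact process on random graphs. arXiv:1910.13958.

\bibitem[SS23]{SS} M. Seiler and A. Sturm. Contact process in an evolving random environment. \emph{Electron. J. Probab.} 28 (2023).

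\bibitem[StO17]{StO} G. St-Onge, J.-G. Young, E. Laurence, C. Murphy and L. J. Dub\'e. Susceptible-infected-susceptible dynamics on the rewired configuration model. arXiv:1701.01740.

\bibitem[SV23]{SV} B. Schapira and D. Valesin. The contact process on dynamic regular graphs: monotonicity and subcritical phase. arXiv:2309.17040.

\end{thebibliography}

\end{document}
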